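# Finiteness properties of the automorphism groups of free Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the automorphism group of a free Lie algebra of finite rank at least 3 is never finitely generated, whatever the non-zero commutative ring of coefficients. Over $\mathbb Z$ and over finite fields the argument also shows that this group is large.

## 1. Introduction

This paper deals with finiteness conditions for the automorphism group of $L_n(A)$, the free Lie algebra of rank $n$ over a commutative ring $A\neq0$. The cases of most interest are $A=\mathbb Z$ and finite fields, where the subgroup $GL_n(A)$ of linear automorphisms is finitely generated. Besides finite generation we consider largeness. A group is *large* if one of its subgroups of finite index maps onto a non-abelian free group.

The automorphism group of a free group of rank $n$ is finitely presented [12]. For $n\ge5$ it has property (T) [9, 10], so it is not large. For free Lie algebras over a field, P. M. Cohn [4] showed that every automorphism is a product of elementary ones, and U. Umirbaev [15] found defining relations. These generators have unbounded degree, and one is led to ask whether finitely many automorphisms suffice.

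In rank 2, over a field or over $\mathbb Z$, all automorphisms are linear. In rank 3 over a field, failure of finite generation can be read off from the amalgam decomposition in [1]. To our knowledge the question was open in every rank $n\geq 4$, and related results point in both directions. The automorphism group of the free metabelian Lie algebra of rank $n\ge4$, over a field of characteristic not 3, is generated by the linear automorphisms and two further elements [16]. On the other hand, Barańczuk and Ślusarski [2] recently used the Cartier operator to show that tame polynomial automorphism groups over finite fields are not finitely generated, answering a question from [11].

We answer the question for Lie algebras in all ranks.

**Main Theorem.** *Let $n\ge3$ and let $A\ne0$ be a commutative ring. Then $\operatorname{Aut}(L_n(A))$ is not finitely generated. If $A$ maps onto a field with $q=p^d$ elements, then a subgroup of finite index in $\operatorname{Aut}(L_n(A))$ maps onto the free product of $(q^n-1)/(q-1)$ copies of an infinite elementary abelian $p$-group. In particular, in this case $\operatorname{Aut}(L_n(A))$ is large.*

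We treat finite fields in Theorem 4.7 and general rings in Theorem 5.2. Let $L$ be free of rank $n$ over a field, and let $K$ be the subalgebra generated by all but one of the free generators. Write $\operatorname{IA}$ for the group of automorphisms acting trivially on the abelianisation. We establish the following facts.

1. The group $\operatorname{Aut}(L)$ is an amalgamated product. The amalgamated subgroup is determined by a subspace of $K$ containing all primitive elements.
2. The group $\operatorname{IA}(L)$ maps onto a free product of copies of a space $C$, obtained from the $\operatorname{IA}(K)$-coinvariants of $K$ by factoring out the generators.
3. In characteristic $p$ there are infinitely many finite-dimensional quotients of $K$ carrying a canonical linear functional that is non-zero on the derived algebra.
4. Over a finite field, sums of these functionals over $\operatorname{IA}(K)$-orbits show that $C$ is infinite.

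The main new step is Proposition 4.3, which gives (3). The quotients are Zassenhaus algebras extended by one outer derivation, and the functional comes from the $p$-th power map. Obtaining a homomorphism onto a free product from a presentation follows the strategy of Blanc, Lamy and Zimmermann [3] for Cremona groups. The action on the set of kernels of epimorphisms onto a fixed finite quotient is classical for free groups, see [6].

## 2. The algebra and the group

In Sections 2 and 3, $k$ is an arbitrary field and $n\ge3$. Let $L$ be the free Lie algebra over $k$ on $x_1,\dots,x_n$, and put $G=\operatorname{Aut}(L)$. Automorphisms act on the left. The derived algebra of a Lie algebra $M$ is denoted by $M'$.

Let $V$ be the span of $x_1,\dots,x_n$, so that $L=V\oplus L'$. We regard $GL(V)$, and the permutations of the generators, as subgroups of $G$. The action on $L/L'$ defines a retraction
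$$\pi:G\to GL(V),$$
whose kernel is $\operatorname{IA}(L)$.

**Definition 2.1.** An element of $L$ *omits* $x_i$ if it lies in the subalgebra generated by the remaining generators. Let $\alpha\in k^\times$ and suppose that $f$ omits $x_i$. The *elementary automorphism* $\sigma(i,\alpha,f)$ sends $x_i$ to $\alpha x_i+f$ and fixes the other generators.

For $l\ne m$, the transposition of $x_l$ and $x_m$ is the product
$$(lm)=\sigma(m,-1,x_l)\,\sigma(l,1,-x_m)\,\sigma(m,1,x_l).\tag{1}$$

We shall use the following theorem.

**Theorem 2.2** (Cohn [4], Umirbaev [15]). *The automorphism group of a free Lie algebra of finite rank over a field is generated by the elementary automorphisms. With $(lm)$ read as the word (1), the following are defining relations.*

- (R1) $\ \sigma(i,\alpha,f)\,\sigma(i,\beta,g)=\sigma(i,\alpha\beta,\beta f+g)$.
- (R2) $\ s^{-1}\sigma(j,\beta,g)\,s=\sigma(j,\beta,s^{-1}(g))$, *where $i\neq j$, $s=\sigma(i,\alpha,f)$, and $f$ omits both $x_i$ and $x_j$.*
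- (R3) $\ (lm)^{-1}\sigma(i,\alpha,f)\,(lm)=\sigma(j,\alpha,(lm)(f))$, *where $x_j=(lm)(x_i)$.*

Let $K$ be the subalgebra generated by $x_2,\dots,x_n$, and let $U$ be the span of these elements. We embed $\operatorname{Aut}(K)$ in $G$ by letting it fix $x_1$.

**Definition 2.3.** An element of $K$ is *primitive* if it lies in the $\operatorname{Aut}(K)$-orbit of $x_2$. A subspace $W\subseteq K$ is *full* if it is $\operatorname{Aut}(K)$-invariant and contains $x_2$. The smallest full subspace is the span $W_0$ of the primitive elements.

**Lemma 2.4.** *A full subspace contains $U$. It also contains every $f\in K$ that omits some $x_i$ with $i\ge2$.*

*Proof.* For such $f$ and $i$, both $x_i$ and $x_i+f$ are primitive. ∎

**Definition 2.5.** For $\alpha\in k^\times$, $f\in K$ and $\gamma\in\operatorname{Aut}(K)$, write
$$(\alpha,f,\gamma)=\sigma(1,\alpha,f)\,\gamma .$$
This automorphism sends $x_1$ to $\alpha x_1+f$ and restricts to $\gamma$ on $K$. These automorphisms form a subgroup $P$ of $G$, with multiplication
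$$(\alpha,f,\gamma)(\beta,g,\delta)=(\alpha\beta,\ \beta f+\gamma(g),\ \gamma\delta).\tag{2}$$
For a full subspace $W$ we put
$$P_W=\{(\alpha,f,\gamma)\in P\mid f\in W\},\qquad G_W=\langle GL(V),P_W\rangle .$$

By (2), $P_W$ is a subgroup of $P$. It contains $\operatorname{Aut}(K)$.

## 3. The amalgam decomposition

**Theorem 3.1.** *For every full subspace $W$, the inclusions induce an isomorphism*
$$G_W*_{P_W}P\;\cong\;G .$$

*Proof.* Let $\widetilde G$ denote the amalgam. Let $\iota_1:G_W\to\widetilde G$ and $\iota_2:P\to\widetilde G$ be the canonical maps, which agree on $P_W$, and let $\eta:\widetilde G\to G$ be the natural homomorphism. We construct an inverse $\rho$ of $\eta$.

Let $s=\sigma(i,\alpha,f)$, and choose a permutation $\tau$ of the generators with $\tau(x_1)=x_i$. Then $\tau^{-1}s\tau=\sigma(1,\alpha,\tau^{-1}(f))$ lies in $P$, and we put
$$\rho(s)=\iota_1(\tau)\,\iota_2(\tau^{-1}s\tau)\,\iota_1(\tau)^{-1}.$$
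Two choices of $\tau$ differ by a permutation fixing $x_1$. Such a permutation lies in $P_W$, so $\rho(s)$ does not depend on the choice. The assignment $\rho$ has three properties.

(a) If $i=1$, then $\rho(s)=\iota_2(s)$.

(b) For every permutation $\tau$ we have $\rho(\tau s\tau^{-1})=\iota_1(\tau)\rho(s)\iota_1(\tau)^{-1}$.

(c) If $f$ is linear, or omits some $x_j$ with $j\ne i$, then $s\in G_W$ and $\rho(s)=\iota_1(s)$.

The first two follow from the definition. In the situation of (c), Lemma 2.4 shows that $\tau^{-1}s\tau\in P_W$, where $\iota_1$ and $\iota_2$ agree.

We now check the relations of Theorem 2.2.

For (R1), we may assume by (b) that $i=1$. By (a), the required identity is then the image under $\iota_2$ of an identity in $P$.

For (R2), we may assume by (b) that $j=1$. Then $s\in\operatorname{Aut}(K)\subseteq P_W$, and (c) gives $\rho(s)=\iota_1(s)=\iota_2(s)$. Property (a) applies to the other two elementary automorphisms in the relation. So the required identity is again the image under $\iota_2$ of an identity in $P$.

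For (R3), property (c) shows that the word (1) is sent to $\iota_1((lm))$. The relation now follows from (b).

Hence $\rho$ extends to a homomorphism $G\to\widetilde G$, and $\eta\rho$ is the identity. It remains to show that $\rho$ is onto. The group $GL(V)$ is generated by linear elementary automorphisms, so the image contains $\iota_1(GL(V))$ by (c). By (c) and Theorem 2.2 applied to $K$, it contains $\iota_1(\operatorname{Aut}(K))=\iota_2(\operatorname{Aut}(K))$. Together with (a), this shows that it contains $\iota_2(P)$. It therefore contains $\iota_1(P_W)$, and so all of $\iota_1(G_W)$. ∎

In characteristic 0, a theorem of Derksen states that the tame polynomial automorphism group in at least three variables is generated by the affine maps and one quadratic map [5]. The decomposition above gives a criterion for the corresponding statement about Lie algebras.

**Corollary 3.2.** *Let $n\ge4$, and let $D$ be the subgroup generated by $GL(V)$ and $\sigma(1,1,[x_2,x_3])$. Then $D=G_{W_0}$. Consequently, $D=G$ if and only if $K$ is spanned by its primitive elements.*

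*Proof.* As $[x_2,x_3]$ omits $x_4$, Lemma 2.4 gives $D\subseteq G_{W_0}$.

For the reverse inclusion, we first show that $\sigma(1,1,f)\in D$ whenever $f$ omits $x_1$ and $x_2$. By (R1) we may assume that $f$ is a scalar multiple of a left-normed monomial, and we argue by induction on its degree. The linear case is clear. Let $f=[g,x_j]$ with $j\geq3$, and put
$$a=\sigma(2,1,g),\qquad b=\sigma(1,1,[x_2,x_j]).$$
By the induction hypothesis and conjugation by permutations, both $a$ and $b$ lie in $D$. Since $aba^{-1}=\sigma(1,1,[x_2+g,x_j])$, we get $\sigma(1,1,f)=aba^{-1}b^{-1}\in D$.

It follows that $D$ contains every elementary automorphism of $K$, and hence $\operatorname{Aut}(K)$. For $c\in k$ and $\gamma\in\operatorname{Aut}(K)$, it therefore contains
$$\gamma\,\sigma(1,1,cx_2)\,\gamma^{-1}=\sigma(1,1,c\gamma(x_2)).$$
Thus $P_{W_0}\subseteq D$, and $D=G_{W_0}$. Finally, Theorem 3.1 gives $G_{W_0}\cap P=P_{W_0}$, which implies the last assertion. ∎

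For the Main Theorem we need a larger full subspace.

**Definition 3.3.** Let $W_1$ be the span of $U$ and of all the elements $\gamma(f)-f$, where $\gamma\in\operatorname{IA}(K)$ and $f\in K$. We put
$$C=K/W_1 .$$

The group $\operatorname{Aut}(K)$ is generated by $GL(U)$ and its normal subgroup $\operatorname{IA}(K)$. Hence $W_1$ is full, and $\operatorname{Aut}(K)$ acts on $C$ through its quotient $GL(U)$.

**Proposition 3.4.** *The group $\operatorname{IA}(L)$ maps onto a free product of copies of the additive group of $C$, with one copy for each hyperplane of $V$.*

*Proof.* Let $B=\pi(P)$. This is the stabiliser of the hyperplane $U$ in $GL(V)$. For $b\in B$, let $\alpha_b$ be the scalar by which $b$ acts on $V/U$, and let $\gamma_b\in GL(U)$ be its restriction to $U$. Then $b\cdot c=\alpha_b^{-1}\gamma_b(c)$ defines an action of $B$ on $C$. Define
$$\chi:P\to C\rtimes B,\qquad \chi(\varphi)=\big(\alpha^{-1}f+W_1,\ \pi(\varphi)\big)\quad\text{for }\varphi=(\alpha,f,\gamma).$$
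This is a homomorphism, by (2) and the identity
$$(\alpha\beta)^{-1}\big(\beta f+\gamma(g)\big)=\alpha^{-1}f+\alpha^{-1}\gamma(\beta^{-1}g).$$
On $P_{W_1}$ the map $\chi$ agrees with $\pi$. By Theorem 3.1, the maps $\pi|_{G_{W_1}}$ and $\chi$ combine to a homomorphism
$$\Phi:G\longrightarrow E=GL(V)*_B(C\rtimes B).$$
The image of $\Phi$ contains $GL(V)$. It also contains $C$, because every class in $C$ is represented by some $f\in K'$, and then $\chi(\sigma(1,1,f))=(f+W_1,1)$. So $\Phi$ is onto.

Let $\varepsilon:E\to GL(V)$ be the retraction that kills $C$. Then $\varepsilon\Phi=\pi$, and so $\Phi$ maps $\operatorname{IA}(L)$ onto $\ker\varepsilon$.

The group $\ker\varepsilon$ acts on the Bass–Serre tree of $E$ with trivial edge stabilisers. The quotient graph is a star whose leaves are indexed by $GL(V)/B$, that is, by the hyperplanes of $V$. The vertex group at the centre is trivial, and the vertex group at each leaf is a conjugate of $C$. By [13, Ch. I, §5], $\ker\varepsilon$ is the free product of these conjugates. ∎

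## 4. Invariant functionals and proof of the Main Theorem for finite fields

In this section $k$ is a finite field with $q$ elements and characteristic $p$. Our aim is to show that $C$ is infinite, by constructing infinitely many linearly independent $\operatorname{IA}(K)$-invariant functionals on $K$.

### 4.1. Some facts about Zassenhaus algebras

The algebras below are classical, see [14]. We prove the properties that we need, so that the primes 2 and 3 are visibly included.

Fix $r\ge2$ and put $N=p^r-1$. Let $\mathcal O$ be the divided power algebra with basis $t^{(0)}=1,\ t^{(1)}=t,\ t^{(2)},\dots,t^{(N)}$ and multiplication
$$t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)},$$
where the right-hand side is zero if $i+j>N$. For $f\in\mathcal O$, let $f(0)$ be the coefficient of $1$. Since $(t^{(i)})^p=0$ for $i\ge1$, we have $f^p=f(0)^p$.

Let $\partial$ be the derivation with $\partial(t^{(i)})=t^{(i-1)}$ for $i\geq1$. The operators $\partial_j=\partial^{p^j}$ are commuting derivations of $\mathcal O$, with $\partial_0=\partial$ and $\partial_r=0$. Inside $\operatorname{End}_k(\mathcal O)$ consider the subspaces
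$$\mathfrak w=\mathcal O\partial,\qquad \mathfrak h=\mathfrak w\oplus k\partial_{r-1},\qquad \mathfrak p=\mathfrak w\oplus k\partial_1\oplus\dots\oplus k\partial_{r-1}.$$
We have
$$[f\partial,g\partial]=\big(f\,\partial(g)-g\,\partial(f)\big)\partial,\qquad[\partial_j,f\partial]=\partial_j(f)\,\partial .$$
So all three subspaces are Lie algebras, and $\mathfrak p'\subseteq\mathfrak w$. The algebra $\mathfrak w$ is the Zassenhaus algebra. We put $\mathfrak s=\mathfrak h'$.

For $u=f\partial+\sum_{j=1}^{r-1}a_j\partial_j\in\mathfrak p$ we define
$$c_0(u)=f(0),\qquad c_j(u)=a_j\quad(1\le j\le r-1).$$

**Lemma 4.1.** *The following hold.*

1. *The algebra $\mathfrak s$ is simple and non-abelian, and it contains $\partial$.*
2. *The centraliser of $\mathfrak s$ in $\mathfrak p$ is zero.*
3. *The algebra $\mathfrak h$ is generated by two elements.*

*Proof.* (1) Put $e=N$ if $p$ is odd and $e=N-1$ if $p=2$. In both cases $e\ge p^{r-1}\geq2$, and $p$ does not divide $e-1$. We have
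$$[\partial,t^{(i+1)}\partial]=t^{(i)}\partial,\qquad[t\partial,t^{(i)}\partial]=(i-1)\,t^{(i)}\partial .\tag{3}$$
Hence $\mathfrak s$ contains $t^{(i)}\partial$ for all $i\le e$. If $p=2$, then $f\partial(g)-g\partial(f)=\partial(fg)$, so every bracket lies in $\partial(\mathcal O)\partial$. Thus in all characteristics $\mathfrak s$ is spanned by the $t^{(i)}\partial$ with $i\le e$.

Now take a non-zero ideal of $\mathfrak s$. Applying $\operatorname{ad}\partial$ repeatedly, we see that it contains $\partial$. By (3) it then contains $t^{(i)}\partial$ for all $i\le e-1$. In particular it contains $t\partial$, and therefore also $t^{(e)}\partial$.

(2) If $u\in\mathfrak p$ commutes with $\partial$, then $u=\sum_{j=0}^{r-1}c_j(u)\partial_j$. The element $v=t^{(p^{r-1})}\partial$ lies in $\mathfrak s$, and
$$[u,v]=\sum_{j=0}^{r-1}c_j(u)\,t^{(p^{r-1}-p^j)}\partial .$$
This vanishes only if $u=0$.

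(3) Put $a=\partial+\partial_{r-1}$ and $b=t^{(N)}\partial$. For $0\le i\le N$, the element $(\operatorname{ad}a)^i(b)$ equals $t^{(N-i)}\partial$ plus a combination of terms of lower index. These elements span $\mathfrak w$, and $\partial_{r-1}=a-\partial$. ∎

Powers of elements of $\mathfrak p$ are taken in $\operatorname{End}_k(\mathcal O)$.

**Lemma 4.2.** *For $u\in\mathfrak p$ we have*
$$u^p\in\mathfrak w+\sum_{j=0}^{r-2}c_j(u)^p\,\partial_{j+1}.$$
*In particular $\mathfrak p$ is closed under $p$-th powers, and*
$$c_{r-1}\big(u^{p^{r-1}}\big)=c_0(u)^{p^{r-1}}.\tag{4}$$

*Proof.* By Jacobson's formula [8, Ch. V, §7], $(u+v)^p-u^p-v^p$ is a linear combination of iterated commutators in $u$ and $v$. For $u,v\in\mathfrak p$ it therefore lies in $\mathfrak w$. By Hochschild's formula [7],
$$(f\partial)^p=f^p\partial^p+\big((f\partial)^{p-1}(f)\big)\partial\ \in\ f(0)^p\partial_1+\mathfrak w .$$
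Moreover $(a_j\partial_j)^p=a_j^p\partial_{j+1}$ and $\partial_r=0$. This proves the first assertion. Thus $c_{j+1}(u^p)=c_j(u)^p$ for $0\le j\le r-2$, and (4) follows by iteration. ∎

**Proposition 4.3.** *Let $\varphi$ be an automorphism of $\mathfrak h$ that induces the identity on $\mathfrak h/\mathfrak s$. Then $c_0(\varphi(u))=c_0(u)$ for all $u\in\mathfrak h$.*

*Proof.* Since $\mathfrak s\subseteq\mathfrak w$, we have $\varphi(\mathfrak w)=\mathfrak w$ and $\varphi(\partial_{r-1})\in\partial_{r-1}+\mathfrak w$.

For $0\le j\le r-1$, let $\mathfrak p_j$ be the span of the elements $u^{p^i}$ with $u\in\mathfrak w$ and $0\le i\le j$. By Lemma 4.2,
$$\mathfrak p_j=\mathfrak w\oplus k\partial_1\oplus\dots\oplus k\partial_j .$$
Hence $\mathfrak p_{r-1}=\mathfrak p$ and $\mathfrak p_{r-2}=\ker c_{r-1}$.

The algebra $\mathfrak h$ is an ideal of $\mathfrak p$. The map $\operatorname{ad}:\mathfrak p\to\operatorname{End}_k(\mathfrak h)$ is injective by Lemma 4.1(2), and it satisfies $\operatorname{ad}(u^p)=(\operatorname{ad}u)^p$. Conjugation by $\varphi$ in $\operatorname{End}_k(\mathfrak h)$ commutes with $p$-th powers and sends $\operatorname{ad}u$ to $\operatorname{ad}\varphi(u)$ for $u\in\mathfrak h$. It therefore preserves each subspace $\operatorname{ad}(\mathfrak p_j)$.

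We obtain a linear automorphism $\widehat\varphi$ of $\mathfrak p$ that extends $\varphi$, commutes with $p$-th powers and preserves $\ker c_{r-1}$. As $c_{r-1}(\widehat\varphi(\partial_{r-1}))=1$, it follows that $c_{r-1}\circ\widehat\varphi=c_{r-1}$. For $u\in\mathfrak h$, equation (4) now gives
$$c_0(\varphi(u))^{p^{r-1}}=c_{r-1}\big(\widehat\varphi(u^{p^{r-1}})\big)=c_{r-1}\big(u^{p^{r-1}}\big)=c_0(u)^{p^{r-1}} .$$
The Frobenius map of $k$ is injective, so $c_0(\varphi(u))=c_0(u)$. ∎

### 4.2. Construction of the functionals

We now let $r$ vary, and write $\mathfrak h_r$ and $\mathfrak s_r$ for the algebras above. The rank of $K$ is at least 2. By Lemma 4.1(3), for each $r\ge2$ we may fix an epimorphism $\theta_r:K\to\mathfrak h_r$.

**Definition 4.4.** We put
$$\Theta_r=\{\theta_r\circ\gamma\mid\gamma\in\operatorname{IA}(K)\},\qquad\Omega_r=\{\ker\theta\mid\theta\in\Theta_r\}.$$

These sets are finite, because $K$ is finitely generated and $\mathfrak h_r$ is a finite set. The ideals in $\Omega_r$ have codimension $p^r+1$, so the sets $\Omega_r$ are pairwise disjoint.

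Suppose that $\theta,\theta'\in\Theta_r$ have the same kernel $I$. Then $\theta'=\varphi\circ\theta$ for an automorphism $\varphi$ of $\mathfrak h_r$. The maps $\theta$ and $\theta'$ induce the same surjection $K/K'\to\mathfrak h_r/\mathfrak s_r$, so $\varphi$ induces the identity on $\mathfrak h_r/\mathfrak s_r$. By Proposition 4.3, the functional
$$\lambda_I=c_0\circ\theta:K\to k$$
depends only on $I$.

For $\gamma\in\operatorname{IA}(K)$ we have $\lambda_I\circ\gamma=\lambda_{\gamma^{-1}(I)}$, and $\gamma$ permutes $\Omega_r$. Therefore
$$\mu_r=\sum_{I\in\Omega_r}\lambda_I$$
is an $\operatorname{IA}(K)$-invariant functional on $K$. The next lemma shows that there is no cancellation in these sums.

**Lemma 4.5.** *Let $I_1,\dots,I_m$ be distinct ideals in $\bigcup_{r\ge2}\Omega_r$. There is an $f\in K'$ with $\lambda_{I_1}(f)=1$ and $\lambda_{I_i}(f)=0$ for all $i>1$.*

*Proof.* Put $J_i=I_i\cap K'$. By Lemma 4.1(1), the quotient $K'/J_i$ is simple and non-abelian. By Lemma 4.1(2),
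$$I_i=\{u\in K\mid[u,K']\subseteq J_i\}.$$
Hence the $J_i$ are distinct maximal ideals of $K'$.

Let $I_1=\ker\theta$ with $\theta\in\Theta_r$. For $i>1$ we have $J_i+J_1=K'$, and so $\theta(J_i)=\mathfrak s_r$. Put
$$J=[\,\dots[[K',J_2],J_3],\dots,J_m].$$
Then $J\subseteq K'$, and $J\subseteq J_i$ for all $i>1$. As $\mathfrak s_r$ is perfect, $\theta(J)=\mathfrak s_r$. Any $f\in J$ with $\theta(f)=\partial$ has the required properties. ∎

**Theorem 4.6.** *The vector space $C$ has countably infinite dimension.*

*Proof.* We first show that $\mu_2,\mu_3,\dots$ are linearly independent. Consider a finite combination $\mu=\sum_r a_r\mu_r$ with $a_{r_0}\ne0$. Apply Lemma 4.5 to the finitely many ideals that occur in it, taking $I_1\in\Omega_{r_0}$. The resulting element $f$ satisfies $\mu(f)=a_{r_0}\ne0$.

Every $\mu_r$ vanishes on the span of the elements $\gamma(f)-f$ with $\gamma\in\operatorname{IA}(K)$ and $f\in K$. So this span has infinite codimension in $K$. Adding the finite-dimensional space $U$ leaves the codimension infinite. Finally, $K$ is countable. ∎

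### 4.3. Finiteness properties of $\operatorname{Aut}(L)$

**Theorem 4.7.** *Let $L$ be the free Lie algebra of rank $n\ge3$ over a field with $q=p^d$ elements. Then $\operatorname{IA}(L)$ maps onto the free product of $(q^n-1)/(q-1)$ copies of a countably infinite elementary abelian $p$-group. The group $\operatorname{Aut}(L)$ is large and is not finitely generated.*

*Proof.* The first assertion follows from Proposition 3.4 and Theorem 4.6.

The subgroup $\operatorname{IA}(L)$ has finite index in $\operatorname{Aut}(L)$. It maps onto $C$, which is not finitely generated, so $\operatorname{Aut}(L)$ is not finitely generated. There are at least three free factors, so $\operatorname{IA}(L)$ also maps onto $\mathbb Z/p*\mathbb Z/p*\mathbb Z/p$. This group has a non-abelian free subgroup of finite index, so $\operatorname{Aut}(L)$ is large. ∎

**Remark 4.8.** Since $W_0\subseteq W_1$, Theorem 4.6 also shows that, in a free Lie algebra of finite rank at least 2 over a finite field, the primitive elements span a subspace of infinite codimension. By Corollary 3.2, for $n\ge4$ the decomposition $G=D*_{P_{W_0}}P$ is then non-trivial, and the analogue of Derksen's theorem fails.

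## 5. The case of a commutative ring

Let $A\ne0$ be a commutative ring and let $n\ge3$. Recall that $L_n(\mathbb Z)$ is a free abelian group and that $L_n(A)=A\otimes_{\mathbb Z}L_n(\mathbb Z)$. We write $\operatorname{Aut}(L_n(A))$ for the group of $A$-linear automorphisms. Theorem 2.2 is not available over $A$, as there are non-tame automorphisms already in rank 3 over $\mathbb Z$, see [1]. We use reduction to a finite field instead.

**Lemma 5.1.** *Let $A\to k$ be a surjection onto a field. The image of the induced homomorphism $\operatorname{Aut}(L_n(A))\to\operatorname{Aut}(L_n(k))$ contains $\operatorname{IA}(L_n(k))$.*

*Proof.* Let $S\subseteq\operatorname{Aut}(L_n(k))$ be generated by all the $\sigma(i,1,f)$. These automorphisms lift to $L_n(A)$, so $S$ lies in the image.

The group $T$ of diagonal linear automorphisms normalises $S$. By Theorem 2.2 and (R1), we have $\operatorname{Aut}(L_n(k))=ST$. Write an element of $\operatorname{IA}(L_n(k))$ as $sh$ with $s\in S$ and $h\in T$. Since $\det\pi(s)=1$, we get $h\in SL_n(k)$. The group $SL_n(k)$ is generated by elementary transvections, so $h\in S$. ∎

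**Theorem 5.2.** *The group $\operatorname{Aut}(L_n(A))$ is not finitely generated. If $A$ maps onto a field $k$ with $q=p^d$ elements, then this group is large, and one of its subgroups of finite index maps onto the free product in Theorem 4.7.*

*Proof.* Suppose first that $A$ maps onto $k$. The preimage of $\operatorname{IA}(L_n(k))$ has finite index in $\operatorname{Aut}(L_n(A))$, and it maps onto $\operatorname{IA}(L_n(k))$ by Lemma 5.1. All the assertions then follow from Theorem 4.7.

Now let $A$ be arbitrary, and assume that $\operatorname{Aut}(L_n(A))$ is generated by a finite set closed under inverses. Express the images of $x_1,\dots,x_n$ under these generators in a $\mathbb Z$-basis of $L_n(\mathbb Z)$ containing the $x_i$. The coefficients generate a finitely generated subring $A_0\subseteq A$, and every automorphism preserves $L_n(A_0)$. Applying this to $\sigma(1,1,ax_2)$ for $a\in A$ gives $A=A_0$. A non-zero finitely generated commutative ring maps onto a finite field, so this contradicts the first case. ∎

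This completes the proof of the Main Theorem.

**Remark 5.3.** For an infinite field $k$ and $n\ge4$, one may ask the finer question of whether $\operatorname{Aut}(L_n(k))$ is generated by $GL_n(k)$ and finitely many further elements. We do not settle this. The results of Section 3 hold over such a field, but the sums in Section 4.2 need the sets $\Omega_r$ to be finite.

## References

[1] A. A. Alimbaev, R. Zh. Nauryzbaev and U. U. Umirbaev, *On the automorphisms of a free Lie algebra of rank 3 over an integral domain*, Siberian Math. J. 61 (2020), 1–10.

[2] S. Barańczuk and T. Ślusarski, *Iterated Cartier flux and non-finite generation of tame polynomial automorphism groups over finite fields*, arXiv:2608.24638.

[3] J. Blanc, S. Lamy and S. Zimmermann, *Quotients of higher-dimensional Cremona groups*, Acta Math. 226 (2021), 211–318.

[4] P. M. Cohn, *Subalgebras of free associative algebras*, Proc. London Math. Soc. (3) 14 (1964), 618–632.

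[5] A. van den Essen, *Polynomial Automorphisms and the Jacobian Conjecture*, Birkhäuser, 2000.

[6] R. Gilman, *Finite quotients of the automorphism group of a free group*, Canad. J. Math. 29 (1977), 541–551.

[7] G. Hochschild, *Simple algebras with purely inseparable splitting fields of exponent 1*, Trans. Amer. Math. Soc. 79 (1955), 477–489.

[8] N. Jacobson, *Lie Algebras*, Interscience, 1962.

[9] M. Kaluba, D. Kielak and P. W. Nowak, *On property (T) for $\operatorname{Aut}(F_n)$ and $SL_n(\mathbb Z)$*, Ann. of Math. 193 (2021), 539–562.

[10] M. Kaluba, P. W. Nowak and N. Ozawa, *$\operatorname{Aut}(\mathbb F_5)$ has property (T)*, Math. Ann. 375 (2019), 1169–1191.

[11] S. Maubach and R. Willems, *Polynomial automorphisms over finite fields: mimicking non-tame and tame maps by the Derksen group*, arXiv:0912.3387.

[12] J. Nielsen, *Die Isomorphismengruppe der freien Gruppen*, Math. Ann. 91 (1924), 169–209.

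[13] J.-P. Serre, *Trees*, Springer, 1980.

[14] H. Strade and R. Farnsteiner, *Modular Lie Algebras and Their Representations*, Marcel Dekker, 1988.

[15] U. U. Umirbaev, *Defining relations for automorphism groups of free algebras*, J. Algebra 314 (2007), 209–225; arXiv:math/0607237.

[16] U. Umirbaev, *Automorphisms of free metabelian Lie algebras, I and II*, arXiv:2406.12884 and arXiv:2610.21954.
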